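\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vh}{\mathbf{h}}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\JR}{JR}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title{A short proof of the relation between partition and analytic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

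\begin{document}

\begin{abstract}
Moshkovitz and Zhu proved that the partition rank of a tensor over a finite
field is at most quasi-linear in its analytic rank, and Chen and Ye recently
made the bound linear. We give a short, self-contained proof of the linear
bound, and hence of both results.

The proof counts zeros over a ring of truncated polynomials. Interpolation and
the chain rule for entropy show that such zeros are plentiful, and Newton's
method converts them into a decomposition of the tensor.
\end{abstract}

\maketitle

\section{Introduction}

A recurring task in number theory is to explain why a system of polynomial
equations over a finite field has an unexpected number of solutions. A
recurring task in higher-order Fourier analysis is to explain why a polynomial
phase has a large Gowers norm. In high characteristic, both lead to the same
question about a single multilinear form: if the form is biased, how few
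products of forms of lower degree are needed to write it down?

To make this quantitative, let $\F$ be a field with $q$ elements and let
$k\ge2$. A \emph{$k$-tensor} is a multilinear form $T\colon(\F^n)^k\to\F$. Its
\emph{partition rank} $\PR(T)$~\cite{Nas20} is the least number of terms in an
expression of $T$ as a sum of products of two multilinear forms, the two
factors depending on complementary nonempty sets of the $k$ arguments. Its
\emph{analytic rank}~\cite{GW11} is
$\AR(T)=-\log_q\E_{\vx}[\chi(T(\vx))]$, where $\chi$ is a nontrivial additive
character of $\F$.\footnote{A variable in the subscript of $\E$ or $\Pr$ is
chosen uniformly at random.} For $k=2$ both are the rank of a matrix.

One always has $\AR(T)\le\PR(T)$~\cite{KZ18,Lov19}. The first bounds in the
other direction came from regularity lemmas~\cite{GT09,KL08,BhL15}, and
polynomial bounds were found by Mili\'cevi\'c~\cite{Mil19} and
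Janzer~\cite{Jan20}. Linear bounds followed for $k=3$~\cite{AKZ21,CM22,Lam25}
and for fields that are large in terms of $\AR(T)$~\cite{CM23}. The main
theorem of Moshkovitz and Zhu~\cite{MZ22} states that, over every finite field,
\begin{equation}\label{eq:MZ}
\PR(T)\le O_k\bigl(\AR(T)\,(\log_q(\AR(T)+1)+1)\bigr).
\end{equation}
Its proof develops a vector-valued local rank, together with equations for it
and recursive decomposition formulas, and then invokes the stability of
analytic rank under field extensions~\cite{CY24,MZ24} (see
also~\cite{BL24}). Chen and Ye~\cite{CY26} have now removed the logarithm. They
combine Mili\'cevi\'c's structure theorem for dense multilinear
varieties~\cite{Mil25}, a relative version of the differential Schur complement
of~\cite{MZ26}, and a procedure that approximately eliminates multilinear
equations one layer at a time.

We give a direct proof of the linear bound that needs none of these results.

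\begin{main}\label{main:main}
Every $k$-tensor $T$ over every finite field satisfies
\[\PR(T)\le C_k\AR(T),\]
where $C_k=k^{O(k)}$ depends only on $k$. In particular, \eqref{eq:MZ} holds.
\end{main}

The existence of such a $C_k$ is the theorem of Chen and Ye; our contribution
is the proof. Besides linear algebra, it uses only polynomial interpolation,
Jensen's inequality, and the basic properties of Shannon entropy. It involves
no determinants, rational functions, or algebraic geometry, and no induction
on the order of the tensor.

\subsection*{Jet rank}
Put $d=k-1$ and $V=\F^n$, and regard a $k$-tensor as a $d$-linear map
$T\colon V^d\to V$. Throughout, we write
\[A=\F[t_1,\dots,t_d]/(t_1^2,\dots,t_d^2),\qquad
\fm=(t_1,\dots,t_d)\subseteq A,\qquad m=\dim_\F\fm=2^d-1.\]
Let $f\colon V^d\to W$ be a polynomial map and let $\vx\in V^d$ be a zero of
$f$. We define the \emph{jet rank} of $f$ at $\vx$ by
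\[\JR_\vx(f)=-\log_q\Pr_{\vz\in V^d\otimes\fm}[f(\vx+\vz)=0].\]
This is the analogue of analytic rank for infinitesimal perturbations, or
\emph{jets}, of the point $\vx$. We will compare it with $m\rk Df(\vx)$, where
$Df(\vx)\colon V^d\to W$ is the derivative. The two agree when $f$ is linear,
and in general their difference measures how singular the equations $f=0$ are
at~$\vx$.

Call a triple $(f,\vx,\rho)$ \emph{admissible} for $T$ if $f$ is a polynomial
map on $V^d$ whose components include all the components of $T$, the point
$\vx\in V^d$ is a zero of $f$, and $\rho$ is an integer with
$0\le\rho\le\rk Df(\vx)$.

\subsection*{Proof overview}
The proof has a probabilistic half and an algebraic half. The first adds
equations to $T$ and finds a zero at which the resulting system is only mildly
singular. Let $q_d=2(2d\cdot6^d)^d$.

\begin{theo}[$\JR$ vs.\ $\AR$]\label{theo:JR-AR}
If $q\ge q_d$, then every $d$-linear map $T\colon V^d\to V$ has a random
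admissible triple $(f,\vx,\rho)$, taking finitely many values, such that
\[\E[\rho]\le\tfrac12\,3^d\AR(T)\qquad\text{and}\qquad
\E[\JR_\vx(f)-m\rho]\le\tfrac12\AR(T).\]
\end{theo}

To prove this, we start at a random zero of $T$ and replace its $d$ entries,
one at a time, by random \emph{polynomials} in $t_1,\dots,t_d$ of rapidly
increasing degrees, keeping $T$ equal to zero. Each replacement is a linear
problem. We count its constraints using values on a grid, and its solutions
using jets on a grid of about half the side. Comparing the two counts shows
that, on average, a jet is subject to at most about $2^d$ times as many
constraints as a value, just as for a linear map.

The second half decomposes $T$, up to a remainder that is controlled by the
singularity.

\begin{theo}[$\JR$ vs.\ $\PR$]\label{theo:JR-PR}
If $(f,\vx,\rho)$ is admissible for $T$, then there is a $d$-linear map
$T'\colon V^d\to V$ with
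\[\PR(T-T')\le m\rho\qquad\text{and}\qquad\AR(T')\le\JR_\vx(f)-m\rho.\]
\end{theo}

Here we solve $\rho$ of the equations by Newton's method, substitute the
solution into $T$, and take $T'$ to be the multilinear part of the result.
Together, the two theorems halve the analytic rank at a linear cost in
partition rank. This gives Theorem~\ref{main:main} when $q\ge q_d$, and the
remaining fields need only an extension of bounded degree.

Several ideas are borrowed. Resampling the entries of a zero one at a time is
the random walk of~\cite{MZ22}, which we run on polynomials instead of
vectors. The plan of decomposing only part of a tensor was proposed
in~\cite[Section~7]{MZ26} and first carried out in general in~\cite{CY26},
where interpolation on kernels also plays a role, in a different form.
Reading off a decomposition from the multilinear part of an ideal membership
is a device of Kazhdan, Lampert, and Polishchuk~\cite{KLP21}, who build on
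Schmidt~\cite{Sch85} (see also~\cite{CM23}), and our $T'$ is a relative of the
differential Schur complement of~\cite{MZ26}. Polynomial zeros of tensors were
counted in~\cite{BL24}, and jets are a classical measure of
singularities (see e.g.~\cite{Mus02}).

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:JR} gives the one
property of jet rank that we need. Theorems~\ref{theo:JR-AR}
and~\ref{theo:JR-PR} are proved in Sections~\ref{sec:JR-AR}
and~\ref{sec:JR-PR}, which are independent of each other.
Theorem~\ref{main:main} is deduced in Section~\ref{sec:mainproof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic and partition rank of multilinear maps}
Let $[d]=\{1,\dots,d\}$. For a tuple $\vx=(x_1,\dots,x_d)$ and
$I\subseteq[d]$, write $\vx_I=(x_i)_{i\in I}$, and define $\vx_{<i}$ and
$\vx_{>i}$ similarly. For a nonempty subset $X$ of a finite $\F$-vector space
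$U$, put $\codim X=-\log_q(|X|/|U|)$. For subspaces this is the usual
codimension.

A $d$-linear map $T\colon V^d\to V$ corresponds to the $k$-tensor
$(\vx,y)\mapsto T(\vx)\cdot y$. Averaging the character over $y$ shows that
\[\AR(T)=\codim Z(T),\qquad\text{where } Z(T)=\{\vx\in V^d\mid T(\vx)=0\}.\]
In particular, $\AR(T)>0$ if $T\ne0$. Likewise, $\PR(T)$ is the least number
of maps of the form $g(\vx_I)\,Q(\vx_{[d]\setminus I})$ that sum to $T$, where
$\emptyset\ne I\subseteq[d]$, $g$ is a multilinear form, and $Q$ is a
$V$-valued multilinear map (a constant vector if $I=[d]$). Partition rank is
clearly subadditive.

\subsection{Polynomial maps}
A \emph{polynomial map} $G\colon U\to W$ between finite-dimensional spaces is
a tuple of formal polynomials over $\F$. It therefore induces a map
$U\otimes R\to W\otimes R$ for every commutative $\F$-algebra $R$, and these
maps commute with algebra homomorphisms.

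If $U=V^d$ and $I\subseteq[d]$, let $G_I$ be the sum of the terms of $G$ that
have degree one in $x_i$ for each $i\in I$ and degree zero in the other $x_i$.
Thus $G_I$ is multilinear in $\vx_I$, and $G_\emptyset=G(0)$. We call
$G_{[d]}$ the \emph{multilinear part} of $G$. For a scalar polynomial $g$,
\begin{equation}\label{eq:product}
(gG)_{[d]}=\sum_{I\subseteq[d]}g_I\,G_{[d]\setminus I}.
\end{equation}

\subsection{Entropy}
Let $\mathrm H$ denote Shannon entropy in base $q$. If $X$ is a random element
of a finite $\F$-vector space $U$, and $Y$ is a random variable with finitely
many values, the \emph{deficiency} of $X$ given $Y$ is
\[\Delta(X\mid Y)=\dim U-\mathrm H(X\mid Y).\]
We omit $Y$ when it is constant. The standard properties of entropy take the
following form.
\begin{itemize}
\item[(E1)] Deficiency is nonnegative, and
$\Delta(X,X'\mid Y)=\Delta(X\mid Y)+\Delta(X'\mid X,Y)$.
\item[(E2)] If $Y$ is a function of $Y'$, then
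$\Delta(X\mid Y)\le\Delta(X\mid Y')$.
\item[(E3)] If $X$ always lies in a set $U_Y\subseteq U$ determined by $Y$,
then $\Delta(X\mid Y)\ge\E[\codim U_Y]$. Equality holds if, given $Y$, the
variable $X$ is uniform on $U_Y$.
\end{itemize}

\section{Jet Rank}\label{sec:JR}

The monomials $\prod_{i\in I}t_i$ with $\emptyset\ne I\subseteq[d]$ form a
basis of $\fm$. Hence $\fm^{d+1}=0$ and $t_1\cdots t_d\,\fm=0$. Note also that
$\JR_\vx(f)$ is finite, since $\vz=0$ is a solution of $f(\vx+\vz)=0$.

\begin{example}
Let $d=2$ and $n=1$, so that $m=3$, and let $f(\vx)=x_1x_2$. At the zero
$(1,0)$ the derivative has rank $1$. The equation $(1+z_1)z_2=0$ forces
$z_2=0$, so the jet rank is exactly $m$. At the singular zero $(0,0)$ the
derivative vanishes, but $z_1z_2=0$ is a nontrivial condition, so the jet rank
is positive.
\end{example}

Jet rank bounds the analytic rank of the multilinear part. The comparison of
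affine and homogeneous equations in the proof is standard
(cf.~\cite{Lov19,BL24}).

\begin{lemma}\label{lemma:part}
If $G\colon V^d\to V$ is a polynomial map with $G(0)=0$, then
$\AR(G_{[d]})\le\JR_0(G)$.
\end{lemma}

\begin{proof}
For $\vy\in V^d$ write $t\vy=(t_1y_1,\dots,t_dy_d)\in V^d\otimes\fm$. Fix
$\vz\in V^d\otimes\fm$, and let $\Gamma(\vy)\in V$ be the coefficient of
$t_1\cdots t_d$ in $G(\vz+t\vy)$. In the expansion of $G(\vz+t\vy)$, each
coordinate of $y_i$ comes with a factor $t_i$, so the polynomial map $\Gamma$
has degree at most one in each $y_i$. A term involving all of $y_1,\dots,y_d$
contains the factor $t_1\cdots t_d$, so it vanishes if it also involves a
coordinate of $\vz$. Therefore $\Gamma_{[d]}=G_{[d]}$.

An affine system of equations has no more solutions than its homogeneous part.
Applying this to $y_1$, with the other $y_i$ fixed, we see that deleting the
terms of $\Gamma$ that do not involve $y_1$ cannot decrease the number of
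zeros. Doing the same for $y_2,\dots,y_d$ in turn leaves $\Gamma_{[d]}$. Thus
\[\Pr_\vy[G(\vz+t\vy)=0]\le\Pr_\vy[\Gamma(\vy)=0]\le\Pr_\vy[G_{[d]}(\vy)=0]
=q^{-\AR(G_{[d]})}.\]
The average of the left-hand side over $\vz$ is $q^{-\JR_0(G)}$, because
$\vz+t\vy$ is uniform in $V^d\otimes\fm$ when $\vz$ is.
\end{proof}

\section{Jet Rank is Controlled by Analytic Rank}\label{sec:JR-AR}

In this section we prove Theorem~\ref{theo:JR-AR}. For $\vp,\vx\in V^d$,
define
\[f_\vp(\vx)=\bigl(T(x_1,\dots,x_i,p_{i+1},\dots,p_d)\bigr)_{i\in[d]}
\qquad\text{and}\qquad
M_i(\vp,\vx)=T(\vx_{<i},-,\vp_{>i})\colon V\to V,\]
and let $\rho(\vp,\vx)=\sum_i\rk M_i(\vp,\vx)$. The last entry of $f_\vp$ is
$T$. The derivative $Df_\vp(\vx)$ is block triangular with diagonal blocks
$M_i(\vp,\vx)$, so its rank is at least $\rho(\vp,\vx)$. Hence the triple
$(f_\vp,\vx,\rho(\vp,\vx))$ is admissible whenever $f_\vp(\vx)=0$, and it
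remains to choose $\vp$ and $\vx$.

\subsection{Resampling with polynomials}
Put $\varepsilon=6^{-d}$, $b=2d/\varepsilon$, and $D_i=b^i$ for $i\in[d]$.
Each $D_i$ is an even integer. Since $D_1+\dots+D_i\le D_i/(1-1/b)$ and
$(1-1/b)^d\ge1-\varepsilon/2$, we have
\begin{equation}\label{eq:degrees}
D_1+\dots+D_i\le2b^d=q_d\le q\qquad\text{and}\qquad
(D_1+\dots+D_i)^d\le(1+\varepsilon)D_i^d.
\end{equation}
Let $\cP_i$ be the space of $V$-valued polynomials in $t=(t_1,\dots,t_d)$ that
have degree less than $D_i$ in each variable. We choose $\vp$ and
$\gamma=(\gamma_1,\dots,\gamma_d)$ as follows.
\begin{itemize}
\item Choose $\vp$ uniformly from $Z(T)$.
\item For $i=1,\dots,d$, choose $\gamma_i$ uniformly from the linear subspace
\[K_i=\{\eta\in\cP_i\mid T(\gamma_1,\dots,\gamma_{i-1},\eta,p_{i+1},\dots,p_d)
\text{ is the zero polynomial}\}.\]
\end{itemize}
Write the reduction of $\gamma$ modulo $(t_1^2,\dots,t_d^2)$ as $\vx+\vz$,
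where $\vx=\gamma(0)\in V^d$ and $\vz\in V^d\otimes\fm$. By construction
$f_\vp(\gamma)=0$, and therefore
\begin{equation}\label{eq:zeros}
f_\vp(\vx)=0\qquad\text{and}\qquad f_\vp(\vx+\vz)=0.
\end{equation}
Let $r_i=\E[\rk M_i(\vp,\vx)]$, so that $\E[\rho(\vp,\vx)]=\sum_ir_i$.

The process is \emph{translation invariant}: for each $a\in\F^d$, the pair
$(\vp,\gamma(t+a))$ has the same distribution as $(\vp,\gamma(t))$. Indeed,
the substitution $t\mapsto t+a$ is a linear automorphism of $\cP_i$, and it
carries the space $K_i$ defined by $\vp,\gamma_{<i}(t)$ onto the one defined by
$\vp,\gamma_{<i}(t+a)$. Thus it preserves the probability of every outcome.

\subsection{Interpolation}
The following claim is the heart of the proof.

\begin{claim}\label{claim:interpolation}
For every $i\in[d]$,
\[\Delta(x_i\mid\vp,\gamma_{<i})\le(1+\varepsilon)r_i\qquad\text{and}\qquad
\Delta(x_i,z_i\mid\vp,\gamma_{<i})\le2^d(1+\varepsilon)r_i.\]
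\end{claim}

\begin{proof}
We first bound the codimension of $K_i$ in $\cP_i$ from above. By
\eqref{eq:degrees} we may fix $B\subseteq\F$ of size $D_1+\dots+D_i$. The
polynomial in the definition of $K_i$ has degree less than $|B|$ in each
variable, so it is zero if and only if it vanishes on $B^d$. Its value at $a$
is $M_i(\vp,\gamma(a))\,\eta(a)$, so vanishing at $a$ imposes
$\rk M_i(\vp,\gamma(a))$ linear conditions on $\eta$. By translation
invariance, this rank has expectation $r_i$. Hence
\begin{equation}\label{eq:values}
\E[\codim K_i]\le|B|^dr_i\le(1+\varepsilon)D_i^dr_i.
\end{equation}

Next we bound the codimension from below. Let $e\in\{1,2\}$ and
$A_e=\F[t_1,\dots,t_d]/(t_1^e,\dots,t_d^e)$. For $a\in\F^d$, let
$\pi_a\colon\cP_i\to V\otimes A_e$ send $\eta$ to the reduction of
$\eta(t+a)$. Fix $B'\subseteq\F$ of size $D_i/e$. Then
\[(\pi_a)_{a\in(B')^d}\colon\ \cP_i\longrightarrow
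\prod_{a\in(B')^d}V\otimes A_e\]
is a linear isomorphism. For scalar polynomials in one variable $s$, this is
the Chinese remainder theorem for the moduli $(s-c)^e$ with $c\in B'$; the
general case follows by taking the $d$th tensor power and tensoring with $V$.
The isomorphism maps $K_i$ into $\prod_a\pi_a(K_i)$, so
\begin{equation}\label{eq:jets}
\sum_{a\in(B')^d}\codim\pi_a(K_i)\le\codim K_i.
\end{equation}

By translation invariance, each of the $(D_i/e)^d$ summands has expectation
$\E[\codim\pi_0(K_i)]$. Given $\vp$ and $\gamma_{<i}$, the variable
$\pi_0(\gamma_i)$ is uniform on $\pi_0(K_i)$. So (E3), \eqref{eq:values}, and
\eqref{eq:jets} give
\[\Delta(\pi_0(\gamma_i)\mid\vp,\gamma_{<i})=\E[\codim\pi_0(K_i)]
\le e^d(1+\varepsilon)r_i.\]
Finally, $\pi_0(\gamma_i)$ is $x_i$ when $e=1$, and is $x_i+z_i$ when $e=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:JR-AR}}
We begin with the bound on $\sum_ir_i$. We have $p_i\in\ker M_i(\vp,\vx)$: for
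$i=1$ this says that $\vp\in Z(T)$, and for $i>1$ it is entry $i-1$ of the
equation $f_\vp(\vx)=0$. Since $M_i(\vp,\vx)$ depends only on $\vx_{<i}$ and
$\vp_{>i}$, properties (E3) and (E1) yield
\[r_i\le\Delta(p_i\mid\vx_{<i},\vp_{>i})\le\Delta(\vp,\vx_{<i})
=\Delta(\vp)+\sum_{j<i}\Delta(x_j\mid\vp,\vx_{<j}).\]
Here $\Delta(\vp)=\AR(T)$, and the $j$th summand is at most $2r_j$ by (E2) and
Claim~\ref{claim:interpolation}. By induction on $i$ we get
$r_i\le3^{i-1}\AR(T)$, and so
\begin{equation}\label{eq:rho}
\E[\rho(\vp,\vx)]=\sum_ir_i\le\tfrac12\,3^d\AR(T).
\end{equation}

We turn to the jet rank. Entry $i$ of $f_\vp(\vx)=0$ says that
$x_i\in\ker M_i(\vp,\vx)$, so by (E1) and (E3),
\[\Delta(\vx\mid\vp)=\sum_i\Delta(x_i\mid\vp,\vx_{<i})\ge\sum_ir_i.\]
On the other hand, by (E1), (E2), and Claim~\ref{claim:interpolation},
\[\Delta(\vx,\vz\mid\vp)\le\sum_i\Delta(x_i,z_i\mid\vp,\gamma_{<i})
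\le2^d(1+\varepsilon)\sum_ir_i.\]
By \eqref{eq:zeros}, $\vz$ lies in a subset of $V^d\otimes\fm$ that is
determined by $\vp,\vx$ and has codimension $\JR_\vx(f_\vp)$. Therefore
\[\E[\JR_\vx(f_\vp)]\le\Delta(\vz\mid\vp,\vx)
=\Delta(\vx,\vz\mid\vp)-\Delta(\vx\mid\vp)\le(m+2^d\varepsilon)\sum_ir_i.\]
Together with \eqref{eq:rho}, this gives
$\E[\JR_\vx(f_\vp)-m\rho(\vp,\vx)]\le2^d\varepsilon\cdot\frac123^d\AR(T)
=\frac12\AR(T)$.\qed

\section{Partition Rank is Controlled by Jet Rank}\label{sec:JR-PR}

In this section we prove Theorem~\ref{theo:JR-PR}. Let $(f,\vx,\rho)$ be
admissible for $T$, where $f\colon V^d\to W$, and put $J=Df(\vx)$.

\subsection{Newton's method}
Since $\rho\le\rk J$, there is a subspace $L\subseteq V^d$ of dimension $\rho$
on which $J$ is injective. Choose a linear map $S\colon W\to L$ with
$SJ\vh=\vh$ for all $\vh\in L$. Define polynomial maps
$N,\varphi\colon V^d\to V^d$ by
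\[N(\vz)=\vz-Sf(\vx+\vz)\qquad\text{and}\qquad
\varphi=N\circ\dots\circ N\quad(d\text{ times}).\]

\begin{claim}\label{claim:newton}
On $V^d\otimes\fm$, the map $\varphi$ fixes every solution of $f(\vx+\vz)=0$,
and it is constant on every coset of $L\otimes\fm$.
\end{claim}

\begin{proof}
The solutions are fixed by $N$, hence by $\varphi$. Now let
$\vz\in V^d\otimes\fm$ and $\vh\in L\otimes\fm^j$, where $j\ge1$. Replacing
$\vz$ by $\vz+\vh$ changes any monomial of degree at least two in $\vz$ by an
element of $\fm^{j+1}$. Thus $f(\vx+\vz+\vh)-f(\vx+\vz)=J\vh+w$ for some
$w\in W\otimes\fm^{j+1}$, and
\[N(\vz+\vh)-N(\vz)=\vh-SJ\vh-Sw=-Sw\in L\otimes\fm^{j+1}.\]
Since $N$ maps $V^d\otimes\fm$ to itself, we may apply this $d$ times. If two
points differ by an element of $L\otimes\fm$, their images under $\varphi$
therefore differ by an element of $L\otimes\fm^{d+1}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:JR-PR}}
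Define the polynomial map $G(\vz)=T(\vx+\varphi(\vz))$, and let $T'=G_{[d]}$
be its multilinear part. Note that $\varphi(0)=0$ and $G(0)=T(\vx)=0$.

We first bound $\AR(T')$. Let $\vz\in V^d\otimes\fm$ be a solution of
$f(\vx+\vz)=0$. By Claim~\ref{claim:newton}, $\varphi$ maps the whole coset
$\vz+L\otimes\fm$ to $\vz$. So distinct solutions lie in distinct cosets, and
on each of these cosets $G$ equals $T(\vx+\vz)=0$, because the components of
$T$ are among those of $f$. Each coset has $q^{m\rho}$ elements. By
Lemma~\ref{lemma:part},
\[\AR(T')\le\JR_0(G)\le\JR_\vx(f)-m\rho.\]

We now bound $\PR(T-T')$, treating $\vz$ as a tuple of indeterminates. Let
$\vh_1,\dots,\vh_\rho$ be a basis of $L$. Each application of $N$ adds an
$L$-valued polynomial map, so
\[\varphi(\vz)=\vz+\sum_{j=1}^\rho g_j(\vz)\vh_j\]
for some scalar polynomials $g_j$ with $g_j(0)=0$. In particular
$\varphi(\vz)\equiv\vz$ modulo the ideal $(g_1,\dots,g_\rho)$, so there are
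polynomial maps $Q_j\colon V^d\to V$ with
\[T(\vx+\vz)-G(\vz)=\sum_{j=1}^\rho g_j(\vz)Q_j(\vz).\]
The multilinear part of $\vz\mapsto T(\vx+\vz)$ is $T$. Taking multilinear
parts, and using \eqref{eq:product} and $(g_j)_\emptyset=0$, we obtain
\[T-T'=\sum_{j=1}^\rho\ \sum_{\emptyset\ne I\subseteq[d]}
(g_j)_I\,(Q_j)_{[d]\setminus I}.\]
Hence $\PR(T-T')\le m\rho$.\qed

\section{Proof of the Main Result}\label{sec:mainproof}

\subsection{Large fields}
We first combine the two halves.

\begin{theo}\label{theo:large}
If $q\ge q_d$, then $\PR(T)\le6^d\AR(T)$ for every $d$-linear map
$T\colon V^d\to V$.
\end{theo}

\begin{proof}
Let $C$ be the largest value of $\PR(T)/\AR(T)$ among the finitely many
nonzero $d$-linear maps $V^d\to V$, and let $T$ attain it. If $(f,\vx,\rho)$
is admissible for $T$, then Theorem~\ref{theo:JR-PR} gives
\[C\AR(T)=\PR(T)\le\PR(T-T')+C\AR(T')\le m\rho+C\bigl(\JR_\vx(f)-m\rho\bigr).\]
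Averaging over the random triple of Theorem~\ref{theo:JR-AR} and dividing by
$\AR(T)$, we get $C\le\frac12m3^d+\frac12C$. Thus $C\le m3^d\le6^d$.
\end{proof}

\subsection{Field extensions}
For a finite extension $\K/\F$, let $T^\K\colon(\K^n)^d\to\K^n$ be the
$d$-linear map with the same coefficients as $T$. Its ranks are taken over
$\K$. The following crude bounds appear in~\cite[proof of Corollary~1]{CM23};
we include the short proofs.

\begin{lemma}\label{lemma:extension}
If $[\K:\F]=\ell$, then $\PR(T)\le\ell\PR(T^\K)$ and
$\AR(T^\K)\le\ell^{d-1}\AR(T)$.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_\ell$ be a basis of $\K$ over $\F$, and let
$\lambda\colon\K\to\F$ be $\F$-linear with $\lambda(1)=1$. Restricting $T^\K$
to $V^d$ and applying $\lambda$ coordinatewise recovers $T$. Consider a term
$gQ$ in a decomposition of $T^\K$. On $V^d$ we can write
$g=\sum_j\beta_jg_j$, where the $g_j$ are multilinear forms over $\F$, and
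then $\lambda(gQ)=\sum_jg_j\,\lambda(\beta_jQ)$ has partition rank at most
$\ell$. This proves the first bound.

For the second, write a uniform point of $(\K^n)^d$ as
$x_i=\sum_j\beta_jv_{i,j}$, with independent uniform $v_{i,j}\in V$. For
$0\le i\le d$, let $\delta_i$ be the probability that
\[T(v_{1,j_1},\dots,v_{i,j_i},v_{i+1,1},\dots,v_{d,1})=0
\qquad\text{for all }j_1,\dots,j_i\in[\ell].\]
Let $i\ge1$, and condition on all $v_{i',j}$ with $i'\ne i$. The event is then
the intersection of $\ell$ independent and equally likely events, one for each
value of $j_i$, and the one with $j_i=1$ is the event defining $\delta_{i-1}$.
By Jensen's inequality, $\delta_i\ge\delta_{i-1}^\ell$. The event defining
$\delta_d$ implies $T^\K(\vx)=0$, so
\[q^{-\ell\AR(T^\K)}\ge\delta_d\ge\delta_0^{\ell^d}=q^{-\ell^d\AR(T)}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{main:main}}
Let $\ell=\lceil\log_2q_d\rceil=O(d^2)$, and let $\K$ be the extension of $\F$
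of degree $\ell$, so that $|\K|\ge q_d$. By Lemma~\ref{lemma:extension}, and
Theorem~\ref{theo:large} applied over $\K$,
\[\PR(T)\le\ell\PR(T^\K)\le6^d\ell\AR(T^\K)\le(6\ell)^d\AR(T).\]
So we may take $C_k=(6\ell)^{k-1}=k^{O(k)}$. The bound \eqref{eq:MZ} follows,
since $\log_q(\AR(T)+1)\ge0$.\qed

\begin{thebibliography}{KLP21}\small

\bibitem[AKZ21]{AKZ21} K.~Adiprasito, D.~Kazhdan, and T.~Ziegler,
\emph{On the Schmidt and analytic ranks for trilinear forms},
arXiv:2102.03659.

\bibitem[BL24]{BL24} B.~Baily and A.~Lampert,
\emph{Strength is bounded linearly by Birch rank}, arXiv:2410.00248.

\bibitem[BhL15]{BhL15} A.~Bhowmick and S.~Lovett,
\emph{Bias vs structure of polynomials in large fields, and applications in
effective algebraic geometry and coding theory}, arXiv:1506.02047.

\bibitem[CY24]{CY24} Q.~Chen and K.~Ye,
\emph{Stability of ranks under field extensions}, arXiv:2409.04034.

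\bibitem[CY26]{CY26} Q.~Chen and K.~Ye,
\emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem[CM22]{CM22} A.~Cohen and G.~Moshkovitz,
\emph{Structure vs.\ randomness for bilinear maps}, Discrete Anal.\ 2022:12.

\bibitem[CM23]{CM23} A.~Cohen and G.~Moshkovitz,
\emph{Partition and analytic rank are equivalent over large fields},
Duke Math.\ J.\ \textbf{172} (2023), 2433--2470.

\bibitem[GW11]{GW11} W.~T.~Gowers and J.~Wolf,
\emph{Linear forms and higher-degree uniformity for functions on $\F_p^n$},
Geom.\ Funct.\ Anal.\ \textbf{21} (2011), 36--69.

\bibitem[GT09]{GT09} B.~Green and T.~Tao,
\emph{The distribution of polynomials over finite fields, with applications to
the Gowers norms}, Contrib.\ Discrete Math.\ \textbf{4} (2009), no.~2, 1--36.

\bibitem[Jan20]{Jan20} O.~Janzer,
\emph{Polynomial bound for the partition rank vs the analytic rank of tensors},
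Discrete Anal.\ 2020:7.

\bibitem[KL08]{KL08} T.~Kaufman and S.~Lovett,
\emph{Worst case to average case reductions for polynomials},
Proc.\ 49th IEEE FOCS (2008), 166--175.

\bibitem[KLP21]{KLP21} D.~Kazhdan, A.~Lampert, and A.~Polishchuk,
\emph{Schmidt rank and singularities}, arXiv:2104.10198.

\bibitem[KZ18]{KZ18} D.~Kazhdan and T.~Ziegler,
\emph{Approximate cohomology}, Selecta Math.\ \textbf{24} (2018), 499--509.

\bibitem[Lam25]{Lam25} A.~Lampert,
\emph{Slice rank and analytic rank for trilinear forms},
Discrete Anal.\ 2025:25.

\bibitem[Lov19]{Lov19} S.~Lovett,
\emph{The analytic rank of tensors and its applications},
Discrete Anal.\ 2019:7.

\bibitem[Mil19]{Mil19} L.~Mili\'cevi\'c,
\emph{Polynomial bound for partition rank in terms of analytic rank},
Geom.\ Funct.\ Anal.\ \textbf{29} (2019), 1503--1530.

\bibitem[Mil25]{Mil25} L.~Mili\'cevi\'c,
\emph{Low-codimensional subvarieties inside dense multilinear varieties},
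arXiv:2512.14529.

\bibitem[MZ22]{MZ22} G.~Moshkovitz and D.~G.~Zhu,
\emph{Quasi-linear relation between partition and analytic rank},
arXiv:2211.05780.

\bibitem[MZ24]{MZ24} G.~Moshkovitz and D.~G.~Zhu,
\emph{Uniform stability of ranks}, arXiv:2411.03412.

\bibitem[MZ26]{MZ26} G.~Moshkovitz and D.~G.~Zhu,
\emph{Schur complements for tensors and multilinear commutative rank},
arXiv:2603.11038.

\bibitem[Mus02]{Mus02} M.~Musta\c{t}\u{a},
\emph{Singularities of pairs via jet schemes},
J.\ Amer.\ Math.\ Soc.\ \textbf{15} (2002), 599--615.

\bibitem[Nas20]{Nas20} E.~Naslund,
\emph{The partition rank of a tensor and $k$-right corners in $\F_q^n$},
J.\ Combin.\ Theory Ser.~A \textbf{174} (2020), 105190.

\bibitem[Sch85]{Sch85} W.~M.~Schmidt,
\emph{The density of integer points on homogeneous varieties},
Acta Math.\ \textbf{154} (1985), 243--296.

\end{thebibliography}

\end{document}
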